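\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Hopf invariants of simplicial maps with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{55Q25; 57Q15, 05E45.}
\keywords{Hopf invariant, vertex-minimal triangulations, simplicial maps, lens spaces}
\maketitle

We determine, up to constant factors, how many vertices a triangulation of $S^3$
needs in order to carry a simplicial map of Hopf invariant $d$ to a given
triangulation of $S^2$. The answer is
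$$\sqrt{\log |d|}.$$
The search for vertex-minimal maps of this kind goes back to Madahar and Sarkaria
\cite{MaSa00}, who triangulated the Hopf map with twelve vertices. Madahar
\cite{Mada02} then realized each $d\geq 2$ with $6d$ vertices. Examples going back to
Gromov, in which the Hopf invariant is exponential in the number of tetrahedra, bring
the count down to the order of $\log|d|$. A triangulated three-sphere with $V$
vertices can have about $V^2/2$ tetrahedra, so the remaining question is whether a
fixed proportion of these can take part in one process of exponential growth. We
show that they can.

The same answer holds for the kernel of the Hurewicz homomorphism on $\pi_3$ or
$\pi_4$ of any simply connected finite complex. In higher dimensions we obtain bounds
for Whitehead products, but they do not match. The construction also gives the order
of the least number of vertices in a triangulation of any lens space.

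The paper has two main parts. In the first we estimate the primitives which occur in
cochain formulae for Hopf invariants. This gives a lower bound on the number of
vertices, for every simply connected target. In the second we build the
triangulations. Layering $N$ tetrahedra on a surface ordinarily calls for a number
of vertices proportional to $N$, since a simplicial complex cannot contain the same
edge twice. We instead store used vertices on circular ``tapes'' of length about
$\sqrt N$, and bring them back in new combinations. The tapes lie in small discs of
the surface, so they do not affect its topology. Section~\ref{S:apps} contains
applications, and earlier work is discussed in Section~\ref{S:compare}.

\section{Lower bounds from the bar complex}

All triangulations in this paper are simplicial complexes. The letters $c$ and $C$
denote positive constants, which may change from line to line. They depend only on
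data which have been fixed, such as a dimension, a target complex, or a list of
mapping classes.

\begin{definition}
Let $Y$ be a finite simply connected simplicial complex, and let $n\geq 2$. For
$\alpha\in\pi_n(Y)$, let $v(\alpha)$ be the least number of vertices of an oriented
triangulated $n$-sphere which admits a simplicial map to $Y$ representing $\alpha$.
Let $|\alpha|$ be the word length of $\alpha$ with respect to a fixed finite
generating set of $\pi_n(Y)$.
\end{definition}

For a based complex $K$ with ordered vertices, let $A(K)=C^*(K,*;\Q)$, with coboundary
$\delta$ and the Alexander--Whitney product. Given a simplicial map $f:K\to Y$, we
order the vertices of $K$ so that $f$ is weakly increasing. Then $f^*$ is
multiplicative. We take the base vertex of $Y$ to be the image of that of $K$. There
are only finitely many possibilities for it, so this choice does not affect our
estimates.

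The bar complex $B(K)$ is $\bigoplus_{k\geq 1}A(K)^{\otimes k}$. A word
$a_1|\cdots|a_k$ has weight $k$ and degree $\sum \deg a_i-k$. The differential $d_B$ is
the sum of a term induced by $\delta$, which preserves weight, and a term which
multiplies adjacent letters and lowers weight by one. We use the following result of
Sinha and Walter \cite[Section~1]{SiWa13}.

\begin{theorem}\label{T:SW}
For every homomorphism $\lambda:\pi_n(Y)\to\Q$ there is a cocycle $\gamma\in B(Y)$ of
degree $n-1$ with the following property. If $K$ is an oriented triangulated
$n$-sphere and $f:K\to Y$ is simplicial, then every cocycle of weight one which is
cohomologous to $f^*\gamma$ takes the value $\lambda[f]$ on the fundamental class
$[K]$.
\end{theorem}

They find such a cocycle by lowering the weight one step at a time. We keep track of
sizes during that procedure. All norms are $\ell^1$ norms in the bases given by
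simplices, or the associated operator norms.

\begin{lemma}\label{L:primitive}
Let $K$ be an oriented triangulated $n$-sphere with $N$ simplices in all. Let
$\sigma^*$ be the cochain dual to one positively oriented facet. Define
$\pi:A(K)\to A(K)$ by $\pi(a)=a[K]\,\sigma^*$ in degree $n$, and by zero in other
degrees. There is a linear map $h$ of degree $-1$ on $A(K)$ with
$\delta h+h\delta=1-\pi$ and $\|h\|\leq C^N$.
\end{lemma}

\begin{proof}
In each degree choose a maximal nonsingular square submatrix of $\delta$, and let $g$
be its inverse, extended by zero. Then $\delta g\delta=\delta$. Each row of $\delta$ has
at most $n+1$ nonzero entries, all equal to $\pm1$. By Cramer's rule and Hadamard's
inequality, the entries of $g$ are at most $(n+1)^{N/2}$ in absolute value.

The image of $1-g\delta-\pi$ consists of cocycles which vanish on $[K]$, and hence of
coboundaries. Put $h=g(1-g\delta-\pi)$. Then $\delta h=1-g\delta-\pi$ and
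$h\delta=g\delta$.
\end{proof}

\begin{theorem}\label{T:lower}
If $\alpha\in\pi_n(Y)$ is represented by a simplicial map from a sphere with $N$
simplices, then $|\alpha|\leq C^N$. Consequently
$$v(\alpha)\geq c\,\bigl(\log(2+|\alpha|)\bigr)^{1/\lceil n/2\rceil}.$$
\end{theorem}

\begin{proof}
Since $\pi_n(Y)$ is finitely generated, it suffices for the first statement to bound
$|\lambda(\alpha)|$ for a fixed $\lambda$. Take $\gamma$ as in Theorem~\ref{T:SW}. The
weight of $z=f^*\gamma$ is bounded independently of $f$, and $\|z\|$ is at most
polynomial in $N$.

Suppose that the top weight component $z_k$ of $z$ has $k\geq2$. It is a
$\delta$-cocycle in $A(K)^{\otimes k}$ whose letters have degrees summing to
$n-1+k<kn$. Thus $\pi^{\otimes k}z_k=0$. With the usual signs,
$$H=\sum_{i=1}^k \pi^{\otimes(i-1)}\otimes h\otimes 1^{\otimes(k-i)}$$
is a homotopy from the identity to $\pi^{\otimes k}$, so $z_k=\delta Hz_k$. For the
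appropriate sign, $z\mp d_BHz_k$ therefore has weight less than $k$. The product of
two basis cochains is a basis cochain or zero, so the norm of this new cocycle is at
most $C^N\|z\|$. After boundedly many such steps we reach a cocycle of weight one and
norm at most $C^N$. Its value on $[K]$ is $\lambda(\alpha)$.

By Stanley's upper bound theorem \cite{Stan75}, a triangulated $n$-sphere with $V$
vertices has at most $CV^{\lceil n/2\rceil}$ simplices. This gives the second
statement.
\end{proof}

\begin{example}\label{E:three}
A closed triangulated three-manifold with $V$ vertices and $E$ edges has
$E-V<V^2/2$ tetrahedra, because its Euler characteristic is zero. So a simplicial map
from a three-sphere with $V$ vertices to a fixed triangulation of $S^2$ has Hopf
invariant at most $C^{V^2}$ in absolute value.
\end{example}

\section{Triangulations from tapes, and sharpness of the lower bound}

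From now on manifolds, triangulations and homeomorphisms are piecewise linear. A
subcomplex is \emph{full} if it contains every simplex whose vertices it contains.
Two simplicial complexes glued along a common full subcomplex form a simplicial
complex.

A \emph{flip} in a triangulated surface replaces two triangles $abc$ and $abd$ by
$acd$ and $bcd$. We say that it flips $ab$ and creates $cd$. It is allowed only when
$cd$ is not already an edge of the surface.

\subsection{Flips with all vertices on the boundary}

Let $F$ be a compact oriented surface of genus $g\geq1$ with one boundary circle.
We will attach a tape at each vertex of $F$. To keep the tapes away from the flips,
we want all vertices to lie on $\partial F$.

\begin{lemma}\label{L:flips}
Let $\varphi_1,\dots,\varphi_s$ be homeomorphisms of $F$ which fix $\partial F$
pointwise. There is a triangulation $T$ of $F$, with all its vertices on $\partial F$,
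such that each $\varphi_i(T)$ is obtained from $T$ by finitely many flips and an
isotopy relative to $\partial F$.
\end{lemma}

\begin{proof}
A \emph{cut system} is a set of $2g$ disjoint properly embedded arcs which cut $F$
into a disc. An \emph{exchange} passes from one cut system to another by replacing one
arc with an arc disjoint from all of the old ones, endpoints included. Any two cut
systems are related by arc slides and isotopy \cite[Lemma~3.3]{HKM09}. An arc slide
is an exchange. An isotopy can be divided into steps so small that the systems before
and after a step are both disjoint from one parallel copy of the first. Each such
step is a sequence of exchanges. Thus any two cut systems are related by exchanges.

Fix a cut system $\mathcal A$, and for each $i$ a finite sequence of exchanges from
$\mathcal A$ to $\varphi_i(\mathcal A)$. Only finitely many endpoints of arcs occur.
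Triangulate $\partial F$ so that each of them lies in the interior of its own edge,
which we call \emph{special}. Arrange that consecutive special edges are separated by
a vertex lying on no special edge, and call one of these separating vertices $v_0$.
All triangulations of $F$ below extend this one and have no further vertices.

A \emph{band} is a quadrilateral made of two triangles, two of whose opposite sides
are special edges. A triangulation is \emph{adapted} to one of our cut systems if each
arc of the system is the core of a band. These bands are disjoint. The closure $D$ of
their complement is then an embedded disc. The triangulation is \emph{standard} if
$D$ is triangulated as the fan at $v_0$. Each of our cut systems has standard
triangulations. They are simplicial, because the edges of the bands join distinct
pairs of vertices other than $v_0$, and none of them duplicates an edge of
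$\partial F$. Two standard triangulations for the same system differ only by isotopy
and by flips of the diagonals of bands.

We need the following observation. Suppose that a subcomplex $D'$ is a disc and
contains every triangle at a vertex $v$. Then flips inside $D'$ turn it into the fan
at $v$. Indeed, $D'$ is a triangulated polygon without interior vertices. If it is not
the fan, then the edge opposite $v$ in some triangle is a diagonal of $D'$. Flipping it
joins $v$ to a vertex $w$ on the other side of that diagonal. The pair $vw$ is not
already an edge, because every edge at $v$ lies in $D'$. The flip increases the
valence of $v$, so the process ends.

Now take a triangulation adapted to one of our systems, and let $\beta$ be the new
arc of the next exchange. We may assume that $\beta\subset D$. It ends on special edges
$aa'$ and $bb'$ which meet none of the present bands. Name the vertices so that
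$a,a',b,b'$ occur in this order on $\partial D$. Turn $D$ into the fan at $a$. This
produces the triangle $abb'$. The edge $ab$ cuts off a polygon containing every
triangle at $a'$. Turn that polygon into the fan at $a'$, which produces the triangle
$aa'b$. These two triangles form a band whose core is isotopic to $\beta$ in $D$. So,
after an isotopy, the triangulation is adapted to the new system.

Let $T$ be standard for $\mathcal A$. By the above we can flip it to a triangulation
adapted to $\varphi_i(\mathcal A)$, and then, using the fan at $v_0$, to a standard one.
Since $\varphi_i(T)$ is also standard for $\varphi_i(\mathcal A)$, the lemma follows.
\end{proof}

\subsection{Tapes}

Let $T$ be a triangulation of $F$ whose vertices $u_1,\dots,u_r$ all lie on
$\partial F$, in this cyclic order.

\begin{definition}
Let $E$ be the triangulated disc with boundary $\partial F$, with interior vertices $o$
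and $x_i,y_i$, and with triangles
$$u_ix_iy_i,\qquad u_iy_ix_{i+1},\qquad u_ix_{i+1}u_{i+1},\qquad
o\,x_iy_i,\qquad o\,y_ix_{i+1}\qquad (i\in\Z/r).$$
The \emph{frame} of $T$ is the triangulation $T\cup E$ of the closed surface
$\Sigma=F\cup E$. The interior vertices of $E$ are \emph{auxiliary}, and the $r$
disjoint triangles $u_ix_iy_i$ are \emph{marked}.
\end{definition}

No interior edge of $E$ joins two of the $u_i$. So a flip of $T$ is also a flip of its
frame.

\begin{definition}
Let $m\geq3$ and $j<k<j+m$. The \emph{reel} $R(j,k)$ has vertices $x$, $y$, $z$ and
$a_l$ for $l\in\Z/m$. Its triangles are $xya_k$ and
$$z\,a_la_{l+1}\ \ (\text{all } l),\qquad
x\,a_la_{l+1}\ \ (j\leq l<k),\qquad
y\,a_la_{l+1}\ \ (k\leq l<j+m).$$
The cycle of vertices $a_l$ is the \emph{tape}, and $a_j$ is its \emph{head}.
\end{definition}

The reel is a disc with boundary the triangle $a_jxy$. To picture it, draw the tape as
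a circle inside that triangle, touching it at the head, with $z$ at its center. From
outside, $x$ is joined to the part of the tape ahead of the head, and $y$ to the part
behind it.

\begin{proposition}\label{P:tapes}
Suppose that $T'$ is obtained from $T$ by $N\geq1$ flips. Then $\Sigma\times[0,1]$ has a
triangulation with at most $C\sqrt N$ vertices, whose bottom is the frame of $T$ and
whose top is the frame of $T'$, both as full subcomplexes. The constant depends only
on $r$.
\end{proposition}

\begin{proof}
We start with the staircase triangulation $W$ of $(T\cup E)\times[0,1]$, and enlarge it
along its top surface by operations of two kinds. The first is to attach the cone from
a new vertex over a disc in the top surface. The second is to perform a flip of the top
surface by attaching the tetrahedron $abcd$ along $abc\cup abd$. Every other face of
this tetrahedron contains $cd$. So the second operation is legitimate exactly when
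the created edge $cd$ is \emph{fresh}, meaning that it is not an edge anywhere in the
complex built so far. Each operation attaches a ball along a disc in the boundary, so
the complex remains a triangulation of $\Sigma\times[0,1]$.

Put
$$M=\lceil\sqrt{rN}\,\rceil,\qquad m_i=2(M+i)\quad(1\leq i\leq r).$$
First we replace the $i$th marked triangle of the top surface by a reel $R(0,M+1)$ with
tape of length $m_i$. Its boundary vertices are $a^i_0=u_i$, $x_i$ and $y_i$, and its other
vertices are new. To do so, we attach along the marked triangle the cone from a new
vertex over the sphere formed by that triangle and the reel.

Between the moves below, the top surface will always be a frame with its marked
triangles replaced by reels. The current head of the $i$th tape plays the part of $u_i$.
When an auxiliary vertex is replaced by a new vertex, the new one inherits its name.

\smallskip
\emph{Advancing a tape.} Suppose that the $i$th reel is $R(j,k)$, with $k\geq j+2$. In the
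frame, the link of $u_i$ consists of the edge $x_iy_i$ and a path
$x_i=w_0,w_1,\dots,w_p=y_i$. Flip the edges $a^i_jw_0,\ a^i_jw_1,\ \dots,\ a^i_jw_{p-1}$ in
this order. When $a^i_jw_s$ is flipped, its two triangles are $a^i_ja^i_{j+1}w_s$ and
$a^i_jw_sw_{s+1}$. So the edges created are
\begin{equation}\label{E:created}
a^i_{j+1}w_1,\ \dots,\ a^i_{j+1}w_p .
\end{equation}
Afterwards we have the same frame, with $i$th reel $R(j+1,k)$. Note that
\eqref{E:created} joins the new head once to each neighbor of $u_i$ in the frame other
than $x_i$.

\smallskip
\emph{Renewing the auxiliary vertices.} Suppose that every reel is $R(t,t+1)$. For each
$i$ in turn, attach a cone over the union of the star of $x_i$ and the triangles
$y_ia^i_la^i_{l+1}$ for $t+1\leq l\leq t+M$. This union is a disc, since $M+1<m_i$, so
that each successive triangle contributes a vertex not yet used. The cone point is
the new $x_i$, and the reel becomes $R(t,t+M+1)$. After this has been done for all $i$,
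replace each of the other auxiliary vertices in turn by attaching a cone over its star.

\smallskip
\emph{The schedule.} For $t=0,1,\dots,N-1$ do the following. If $t$ is a positive multiple
of $M$, renew the auxiliary vertices. Then advance tapes $1,\dots,r$, in this order, from
position $t$ to position $t+1$. The $(t+1)$st of the given flips creates some edge
$u_iu_{i'}$ with $i<i'$. Perform that flip immediately after advancing tape $i$.

Call the period between consecutive renewals an \emph{epoch}, the first epoch starting
when the reels are installed. During an epoch which starts at time $t_0$, each reel is
$R(j,t_0+M+1)$ with $t_0\leq j\leq t_0+M$. So the hypotheses of the two moves hold
whenever they are used.

\smallskip
\emph{Freshness.} Every edge created by a flip joins a head either to the head of another
tape or to an auxiliary vertex. During an advance we regard the incoming vertex as the
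head.

Consider two tapes $i<i'$. The positions of their heads pass through the states
$$(0,0),\ (1,0),\ (1,1),\ (2,1),\ \dots,\ (N,N)\qquad\text{in }\Z/m_i\times\Z/m_{i'}.$$
These states are distinct. A state $(t+1,t)$ differs from every $(s,s)$ because both
moduli are even. Two states of the same form differ because
$$\operatorname{lcm}(m_i,m_{i'})=\frac{2(M+i)(M+i')}{\gcd(M+i,M+i')}>\frac{2M^2}{r}>N.$$
Every edge between these tapes joins the two vertices which were heads when it entered
the complex. An advance of either tape produces a new state, so the edge between the
tapes in \eqref{E:created}, if there is one, is fresh. Now suppose that one of the given
flips creates $u_iu_{i'}$. The current state began with the advance just made. That
advance did not join the two heads, because $u_i$ and $u_{i'}$ were not neighbors in the
frame. So this edge is fresh as well.

Next consider tape $i$ and an auxiliary vertex $w$, in an epoch starting at $t_0$. No flip
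joins this tape to $x_i$, so assume that $w\neq x_i$. The vertex $w$ is used in this epoch
only, apart from the renewals at its two ends. At the start of the epoch, if $w\neq y_i$,
its only possible neighbor on tape $i$ in the whole complex is $a^i_{t_0}$. If $w=y_i$, its
neighbors on the tape are the $a^i_l$ with $t_0+M+1\leq l\leq t_0+m_i$. Here we use that
$y_i$ is renewed after $x_i$. In both cases $w$ is joined to none of the distinct vertices
$a^i_{t_0+1},\dots,a^i_{t_0+M}$. During the epoch it is joined to each of these at most once,
when that vertex becomes the head. So all of these edges are fresh.

\smallskip
\emph{Conclusion.} For each $i$ in turn, the star of $x_i$ in the frame corresponds to a disc
in the top surface which contains the $i$th reel. Attach a cone over this disc. This
buries the reels, and the top surface is now isomorphic to the frame of $T'$. Attach one
more staircase collar, so that the top is a full subcomplex. The bottom is full because
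of the first collar.

We must check that the top is the frame of $T'$ as a triangulation of $\Sigma$, and not just
abstractly. Each attached ball identifies the old top surface with the new one.
Installing a reel, advancing a tape, replacing an auxiliary vertex and burying a reel each
preserve the abstract frame, and each takes place within the star of one vertex of the
frame. The identification through the attached balls therefore agrees outside a disc
with the identification through the frame. By the Alexander trick the two are
isotopic. The remaining operations are exactly the given flips. So the top is isotopic to
the frame of $T'$, and we absorb the isotopy into the product structure.

The reels use $O(M)$ vertices. There are at most $N/M\leq M$ renewals, each using $2r+1$
vertices. The other vertices are bounded in number.
\end{proof}

\begin{theorem}\label{T:product}
Fix finitely many mapping classes of a closed oriented surface $\Sigma$ of positive
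genus. There are a triangulation $S$ of $\Sigma$ and a constant $C$ with the following
property. If a homeomorphism $\varphi$ represents a product of at most $N\geq1$ of these
classes, then $\Sigma\times[0,1]$ has a triangulation with at most $C\sqrt N$ vertices,
with bottom $S$ and top $\varphi(S)$ as full subcomplexes.
\end{theorem}

\begin{proof}
Represent the classes by homeomorphisms $\varphi_i$ which are the identity on a common
disc, and let $F$ be the complement of its interior. Take $T$ from Lemma~\ref{L:flips}, and
let $S$ be its frame. If $\psi$ is any product of the $\varphi_i$, then applying $\psi$ to the
flips from $T$ to $\varphi_i(T)$ gives flips from $\psi(T)$ to $\psi\varphi_i(T)$. So a word of
length $N$ is realized by $O(N)$ flips, up to isotopy. Now apply
Proposition~\ref{P:tapes}.
\end{proof}

\subsection{Sharpness}

\begin{theorem}\label{T:main}
Let $Y$ be an oriented triangulation of $S^2$, and let $\eta\in\pi_3(Y)$ be the class of the
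Hopf map. For every integer $d$ with $|d|\geq2$,
$$c\sqrt{\log|d|}\ \leq\ v(d\eta)\ \leq\ C\sqrt{\log|d|}.$$
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{T:lower}. For the upper bound, let $\Sigma\subset S^3$ be
the standard Heegaard surface of genus three. Choose a symplectic basis $e_i,f_i$ of
$H_1(\Sigma;\Z)$ with the $e_i$ bounding discs on one side and the $f_i$ on the other. If a
simple closed curve on $\Sigma$ has class $\sum (a_ie_i+b_if_i)$, then its linking number with
a parallel copy on $\Sigma$ is
$$\theta=a_1b_1+a_2b_2+a_3b_3,$$
for one of the orientations of $S^3$, which we fix. This is the Hopf invariant of the
Pontryagin--Thom map of the curve, framed by $\Sigma$.

Put $w_0=e_1+f_2$, $w_1=e_2+f_1$ and $w_2=e_3+f_3$. Then $w_0,w_1,w_2,f_1,f_2,f_3$ is again a
symplectic basis. Letting $SL_3(\Z)$ act on the span of the $w_i$, and dually on the span of
the $f_i$, we get a homomorphism $SL_3(\Z)\to Sp_6(\Z)$. The mapping class group of $\Sigma$
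surjects onto $Sp_6(\Z)$. Lift a finite symmetric generating set of $SL_3(\Z)$ to mapping
classes, and let $S$ be given by Theorem~\ref{T:product}. Fix a simple closed curve $\kappa$ in
the primitive class $w_0$.

Write $d=2k+\varepsilon$ with $\varepsilon\in\{0,1\}$. Then
$$\theta(w_0+kw_1+\varepsilon w_2)=k+k+\varepsilon^2=d.$$
An elementary matrix with off-diagonal entry $k$ has word length $O(\log(2+|k|))$ in
$SL_3(\Z)$ \cite{LMR00}. A product of two elementary matrices takes $w_0$ to
$w_0+kw_1+\varepsilon w_2$. So there is a homeomorphism $\varphi$, representing a word of
length $O(\log|d|)$ in our mapping classes, such that the Pontryagin--Thom map of
$\varphi(\kappa)$ has Hopf invariant $d$.

Write $S^3=H_-\cup(\Sigma\times[0,3])\cup H_+$, where $H_\pm$ are handlebodies, and choose a
vertex $y_0$ of $Y$. Fix triangulations of $H_\pm$ with full boundary $S$. Fix also a
triangulation $Q$ of $\Sigma\times[1,2]$, with full boundary consisting of two copies of $S$,
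and a simplicial map $(Q,\partial Q)\to(Y,y_0)$ which is homotopic relative to the boundary
to the Pontryagin--Thom map of $\kappa\times\{3/2\}$. To obtain these, take a simplicial
approximation on a fine triangulation. Then add collars, mapped to $y_0$, which
interpolate between its boundary triangulations and $S$. None of these choices depends
on $d$.

Transport $Q$ and its map by $\varphi\times\mathrm{id}$, so that both ends are triangulated by
$\varphi(S)$. Triangulate $\Sigma\times[0,1]$ by Theorem~\ref{T:product}, and
$\Sigma\times[2,3]$ by the mirror image of that triangulation. The five pieces glue to a
triangulation of $S^3$ with $O(\sqrt{\log|d|})$ vertices. Send every vertex outside the
middle piece to $y_0$. The resulting map is simplicial, and it is homotopic to the
Pontryagin--Thom map of $\varphi(\kappa)$.
\end{proof}

In particular, the largest Hopf invariant of a simplicial map to $Y$ from a three-sphere
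with at most $V$ vertices is $\exp(\Theta(V^2))$ as $V\to\infty$. The bound of
Example~\ref{E:three} has the right order.

\section{Applications and open questions}\label{S:apps}

\subsection{Whitehead products}

The maps of Theorem~\ref{T:main} send some facet to the base vertex. Two simplicial maps
of $n$-spheres with this property can be added, by taking the connected sum along such
facets. The numbers of vertices at most add. We may retain a facet of the same kind by
first making a stellar subdivision. All representatives below are taken to have this
property.

\begin{proposition}\label{P:whitehead}
Let $Y$ be a finite simply connected complex, and let $a\in\pi_p(Y)$ and $b\in\pi_q(Y)$ with
$p,q\geq2$. Then $v(k[a,b])\leq C\sqrt{\log(2+|k|)}$ for all $k\in\Z$.
\end{proposition}

\begin{proof}
First let $Z$ be any triangulation of $S^2\vee S^2$, with inclusions $\iota$ and $\iota'$. Each
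of $\iota$, $\iota'$ and $\iota+\iota'$ is represented by a simplicial map from some triangulated
two-sphere. Since
$$\pm k[\iota,\iota']=(\iota+\iota')\circ(k\eta)+\iota\circ(-k\eta)+\iota'\circ(-k\eta),$$
Theorem~\ref{T:main} gives a simplicial map $f:K\to Z$ which represents $k[\iota,\iota']$, where
$K$ has $O(\sqrt{\log(2+|k|)})$ vertices.

In general put $n=p+q-1$ and $X=S^{p-2}\times S^{q-2}$, where a factor $S^0$ is to be replaced
by a point. Embed $D^2\times X$ in $\R^{n-1}$, and multiply by an interval to embed
$D^3\times X$ in $S^n$. Define $G:(S^2\vee S^2)\times X\to S^p\vee S^q$ as follows. On the first
summand use the projection to $S^2\times S^{p-2}$, followed by the quotient to
$S^2\wedge S^{p-2}$, or by the identity if $p=2$. Treat the second summand in the same way
using $S^{q-2}$. For $e:(D^3,\partial D^3)\to (S^2\vee S^2,*)$, the map
$G\circ(e\times\mathrm{id})$ extends by a constant over $S^n$. This defines
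$$\Phi:\pi_3(S^2\vee S^2)\to\pi_n(S^p\vee S^q),$$
which is additive because our embedding is a product with an interval.

The class $\Phi[\iota,\iota']$ projects to zero on both summands. So it is a multiple of the
Whitehead product of the two inclusions, and the multiple is the linking number of
preimages of regular values in $S^p$ and $S^q$. These preimages are
$\ell\times\{*\}\times S^{q-2}$ and $\ell'\times S^{p-2}\times\{*\}$, where $\ell\cup\ell'$ is a Hopf link
in $D^3$. Their linking number is $\pm1$. Thus $(a\vee b)\circ\Phi(k[\iota,\iota'])=\pm k[a,b]$.

Choose $Z$ and a triangulation of $X$, with ordered vertices, so fine that $(a\vee b)\circ G$
has a simplicial approximation on their staircase product. This approximation is
constant on $\{*\}\times X$. Take $f:K\to Z$ as above, order the vertices of $K$ so that $f$ is
weakly increasing, and remove the interior of a tetrahedron sent to the base vertex. We
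are left with a triangulation of $D^3$, and $f\times\mathrm{id}$ is simplicial on its staircase
product with $X$. The triangulation of $\partial D^3\times X$ does not depend on $k$. So we can
complete it to a triangulation of $S^n$ by a fixed triangulation of the complement, with
full boundary. The number of vertices has grown only by a constant factor.
\end{proof}

\begin{theorem}\label{T:kernel}
Let $Y$ be a finite simply connected complex, and let $n$ be $3$ or $4$. For every $\alpha$ in
the kernel of the Hurewicz homomorphism $\pi_n(Y)\to H_n(Y;\Q)$,
$$c\sqrt{\log(2+|\alpha|)}\ \leq\ v(\alpha)\ \leq\ C\sqrt{\log(2+|\alpha|)}.$$
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{T:lower}. Homomorphisms $\pi_n(Y)\to\Q$ correspond to
generators of degree $n$ of the minimal model of $Y$. Such a homomorphism vanishes on all
Whitehead products exactly when the differential of the generator has no quadratic part
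\cite[\S 13]{FHT01}. For $n\leq4$ this differential is purely quadratic, since cubic terms
have degree at least six. So such a generator is a cocycle, and the homomorphism factors
through the Hurewicz map. It follows that the subgroup generated by finitely many
Whitehead products has finite index in the Hurewicz kernel.

We may therefore write $\alpha=\alpha_0+\sum k_j[a_j,b_j]$, where the $[a_j,b_j]$ are fixed,
$\alpha_0$ lies in a fixed finite set, and $|k_j|\leq C(1+|\alpha|)$. Apply
Proposition~\ref{P:whitehead} and take connected sums.
\end{proof}

\begin{example}
If $Y$ is a closed simply connected triangulated four-manifold, then $H_3(Y;\Q)=0$. So
Theorem~\ref{T:kernel} applies to every element of $\pi_3(Y)$.
\end{example}

\subsection{Lens spaces}

\begin{corollary}
Let $0<q<p$ be coprime, and let $s$ be the sum of the terms of the continued fraction of
$p/q$. The least number of vertices in a triangulation of $L(p,q)$ lies between $c\sqrt s$
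and $C\sqrt s$, where $c$ and $C$ are absolute constants.
\end{corollary}

\begin{proof}
The gluing map of the genus one splitting is a word of length $O(s)$ in fixed generators
of $SL_2(\Z)$. Apply Theorem~\ref{T:product}, and attach two fixed triangulated solid tori.
Conversely, Lackenby and Purcell \cite{LaPu24} proved that every triangulation of $L(p,q)$
has at least $cs$ tetrahedra. Now use Example~\ref{E:three}.
\end{proof}

Taking $p$ and $q$ to be consecutive Fibonacci numbers, we obtain closed three-manifolds
with $V$ vertices whose first homology is cyclic of order at least $\exp(cV^2)$.

\subsection{Higher dimensions}

For $n\geq5$ we have not determined the order of $v$. For example, let $Y$ be a
triangulated $S^p$ with $p$ even. Our results place $v(k[\iota,\iota])$ between constant
multiples of $(\log k)^{1/p}$ and $(\log k)^{1/2}$. To reach the lower bound by the present
method, one would have to store and reuse faces of positive dimension as well as
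vertices.

Even in dimension three, Proposition~\ref{P:tapes} depends on a sweep by surfaces of
bounded genus. Does every closed three-manifold which can be triangulated with $N$
tetrahedra have a triangulation with $O(\sqrt N)$ vertices?

\section{Comparison with other approaches}\label{S:compare}

The triangulations of Madahar and Sarkaria \cite{MaSa00} and of Madahar \cite{Mada02} are
explicit, and are far smaller than ours when $d$ is small. We have made no attempt to
optimize constants. Musin \cite{Musi20}, and Bludov, Fomin and Musin \cite{BFM25}, study the
number of tetrahedra which lie over one triangle of $S^2$. That is a different measure of
size from ours. For maps between spheres of equal dimension, Ryabichev \cite{Ryab25}
determined the order of the least number of vertices, and it is a power of the degree.

The exponential relation between Hopf invariants and numbers of tetrahedra is not new. It
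comes from Gromov's work on quantitative topology. See Guth \cite{Guth07} for estimates of
the form $C^N$, and Gromov and Guth \cite{GrGu12} for small triangulations of $S^3$ obtained
by iterating a hyperbolic map of a torus. Theorem~\ref{T:lower} is the same kind of
determinant estimate, applied to the weight reduction of Sinha and Walter \cite{SiWa13}.
The idea of twisting a Heegaard surface and then untwisting it also belongs to these
earlier examples. We use genus three, together with the distortion theorem of Lubotzky,
Mozes and Raghunathan \cite{LMR00}, in order to reach every value of $d$. What is new is
Theorem~\ref{T:product}, which takes the square root of the number of vertices.

Building three-manifolds from flips is the method of layered triangulations, as in Jaco
and Rubinstein \cite{JaRu06}. Those triangulations may have a single vertex, but they are
not simplicial complexes, and barycentric subdivision introduces a number of vertices
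proportional to the number of tetrahedra. Reusing vertices in new combinations is the idea
behind Newman's complexes with few vertices and prescribed torsion \cite{Newm19}. He
identifies vertices according to a coloring, which preserves the torsion but does not
produce a manifold. Spheres with quadratically many independent local features were
constructed by Nevo, Santos and Wilson \cite{NSW16}, for the purpose of counting
triangulations. For the Hopf invariant we need the quadratically many features to act one
after another, inside a manifold, and the tapes are what make this possible.

\end{document}
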